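\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{remar}[prop]{Remark}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\zbar}{\overline{\zeta}}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}

\begin{document}
\title[Even symmetric powers and Shafarevich-Tate groups]{Even symmetric powers of elliptic curves and Shafarevich-Tate groups}
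\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G05, 11G40, 11F80, 11R34}

\begin{abstract}
We consider the Bloch-Kato Shafarevich-Tate group attached to the near-central point of the $2r$-th symmetric power $L$-function of an elliptic curve, with a fixed quadratic twist when $r$ is even, so that the point is critical. Given $r$ and $k$, we prove that for every sufficiently large $d$, and every $n$, there are infinitely many totally real fields of degree $d$ carrying an elliptic curve for which this group contains $(\ZZ/n\ZZ)^k$. The degree required is $O((r+k)^2\log(r+k))$, independently of $n$.

For the symmetric sixth power we prove that every $n$ is the order of an element, for infinitely many elliptic curves over $\QQ$.
\end{abstract}
\maketitle

\section{Introduction}
A basic question about any family of finite groups in arithmetic is which groups occur inside them. For ideal class groups, Nagell \cite{Na} showed that every integer $n$ divides the class numbers of infinitely many imaginary quadratic fields. Azuhata and Ichimura \cite{AI}, and Nakano \cite{Nk}, found $(\ZZ/n\ZZ)^k$ in the class groups of fields whose degree depends only on $k$. Much less is known about Shafarevich-Tate groups of elliptic curves. Kloosterman \cite{Kl}, Matsuno \cite{Ma}, and Clark and Sharif \cite{CS} construct elements of any prime order $p$, but over fields whose degree grows with $p$. Over $\QQ$ it is not known that infinitely many primes occur; see \cite{BC} for a recent account.

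Bloch and Kato \cite{BK} attach a Shafarevich-Tate group to any motive, so the same question arises for the symmetric powers of an elliptic curve $E$. Let $E$ be defined over a totally real field $L$, let $\chi$ be the character of $\QQ(\sqrt{-3})$, and let $r\geq 1$. The value $L(\Sym^{2r}E\otimes\chi^{r+1},r+1)$ is critical. (For odd $r$ there is no twist.) We write $\Sha_r(E/L)$ for the corresponding group, and ask whether it can have elements of every order when $r$ and $[L:\QQ]$ are fixed.

We show that it can, for every $r$. According to Proposition \ref{main}, for each $r$ and $k$ there is a $d_0=O((r+k)^2\log(r+k))$ such that, for any $d\geq d_0$ and any $n$, we have
$$(\ZZ/n\ZZ)^k\hookrightarrow\Sha_r(E/L)$$
for infinitely many totally real $L$ of degree $d$, and suitable $E/L$. For the symmetric sixth power, with $k=1$, we may even take $L=\QQ$ (Proposition \ref{sixth}). We are not able to take $L=\QQ$ for general $r$, and the method says nothing about odd symmetric powers.

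The model for the proof is the construction of an ideal class of order $n$ from a number whose divisor is divisible by $n$. Following Mildenhall \cite{Mi} and Flach \cite{Fl}, who treated the symmetric square, one thinks of a Galois cohomology class of weight $-2$ as a number, and of its ramification at primes of good reduction as its divisor. We construct classes which vary with the parameter $\lambda$ of the Legendre family, and whose divisors measure congruences between $\lambda$ and a fixed finite set of CM points. The obstruction to the existence of such a family of classes comes from modular forms of weight $2r+2$. In Section 3 we remove it by applying Hecke operators, as in the argument of Manin and Drinfeld \cite{Dr}. Section 4 shows that a specialisation with highly divisible divisor yields elements of large order that are locally trivial everywhere. The totally real $\lambda$ at which we specialise are found in Section 5, by an adaptation of the polynomials of \cite{AI,Nk}. It matters that they are totally real, because then there is no analogue of the unit group to absorb our elements. This is deduced in Section 2 from theorems of Newton and Thorne. The main results are in Sections 6 and 7.

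Our classes are $p$-adic counterparts of the higher Green's functions of Gross and Zagier \cite[V.4]{GZ}, who use relations among Hecke operators in the same way. The connection of these functions with higher Chow cycles was developed by Mellit \cite{Me}; see also \cite{DK,Sr}. We do not need to know that our classes come from cycles. The use of Hilbert's irreducibility theorem to control specialisations is as in the work of Gillibert and Levin \cite{GL} on class groups.

For the symmetric square, Dummigan \cite{Du} constructed elements of order $p$ using a rational point of infinite order and a rational point of order $p$, and Watkins \cite{Wa} observed a Cohen-Lenstra law for the closely related modular degree. Critical values of higher symmetric powers were compared with the Bloch-Kato conjecture in \cite{DW}, and Dainobu \cite{Da} relates Shafarevich-Tate groups of symmetric powers to class groups of division fields. For fixed $r>1$, we have not found in the literature a construction of elements of arbitrary order in $\Sha_r$ over fields of bounded degree.

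\subsection{Definitions and notation}
Let $K=\QQ(\sqrt{-3})$, and let $\zeta,\zbar\in K$ be the roots of $X^2-X+1$. The absolute Galois group of a field $F$ is $G_F$, and all group cohomology is continuous. Fix $r\geq 1$. For a prime $p$, and an elliptic curve $E$ in characteristic zero, put
$$T=(\Sym^{2r}T_pE)(1-r)\otimes\chi^{r+1},\qquad V=T\otimes\QQ_p,\qquad A=V/T.$$
These do not change when $E$ is replaced by a quadratic twist. The representation $V$ has weight $-2$, and $V^*(1)\simeq V(-1)$. If $E$ is a quadratic twist of a Tate curve, over a complete discretely valued field of residue characteristic prime to $3p$ (or zero), then the invariants and coinvariants of the inertia group $I$ are
\begin{equation}\label{tate}
V^I\simeq\QQ_p(r+1)\otimes\chi^{r+1},\qquad V_I\simeq\QQ_p(1-r)\otimes\chi^{r+1}.
\end{equation}

Suppose that $E$ is defined over a number field $L$. We identify a finite place $w$ of $L$ with its normalised valuation. For each place $w$, let $H^1_f(L_w,V)$ be as in \cite[\S 3]{BK}, and let $H^1_f(L_w,A)$ be its image in $H^1(L_w,A)$. These local conditions define the Selmer groups $H^1_f(L,V)$ and $H^1_f(L,A)$, and
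$$\Sha_r(E/L):=\bigoplus_p H^1_f(L,A)/\mathrm{im}\,H^1_f(L,V).$$
Each summand is finite. A class in $H^1(L,A)$ is \emph{locally trivial} if it restricts to zero in every $H^1(L_w,A)$.

Let $Y=\PP^1_{\QQ}-\{0,1,\infty\}$. Over $Y$ we have the Legendre curve
$$E_{\lambda}:\ y^2=x(x-1)(x-\lambda),\qquad j(E_\lambda)=\frac{2^8(\lambda^2-\lambda+1)^3}{\lambda^2(\lambda-1)^2},$$
and we use the letters $T,V,A$ also for the associated local systems. For a non-empty open $U\subset Y$, write $\overline U=U_{\Qbar}$, $\Pi=\pi_1(U)$ and $\pi=\pi_1(\overline U)$, and let $D$ be the closed commutator subgroup of $\pi$. The images of $\pi$ and $D$ in $\SL(T_pE_\lambda)$ are Zariski dense. Hence $V^D=0$, $V_{\pi}=0$, and $A^D$ is finite. A point $\lambda\in U(L)$ gives a homomorphism $G_L\rightarrow\Pi$, up to conjugacy, and the pullback of a class $\xi\in H^1(\Pi,T)$ is written $\xi(\lambda)\in H^1(L,T)$.

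\section{Finiteness of the Selmer groups}
We need Theorem A of \cite{Th}, which strengthens the main theorem of \cite{NT}. Let $F$ be a CM field, with maximal totally real subfield $F^+$. Let $\rho$ be the $p$-adic representation of $G_F$ attached to a polarisable, regular algebraic, cuspidal automorphic representation of a general linear group. The action of $G_F$ on $\ad\,\rho$ extends to $G_{F^+}$, a complex conjugation sending $X$ to minus its adjoint for the polarisation. The theorem says that if $\rho$ is irreducible on $G_{F(\mu_{p^\infty})}$ then $H^1_f(F^+,\ad\,\rho)=0$.

\begin{lem}\label{finite}
Suppose that $L$ is totally real and that $E/L$ does not have complex multiplication. Then $H^1_f(L,V)=0$ for every $p$. Consequently, the locally trivial classes in $H^1(L,A)$ form a subgroup of $\Sha_r(E/L)$.
\end{lem}
\begin{proof}
Let $\rho=\Sym^r(T_pE\otimes\QQ_p)$. By Serre's open image theorem, $\rho$ is irreducible on $G_{F(\mu_{p^\infty})}$ for every finite extension $F/L$. By potential automorphy \cite[Theorem 5.4.1]{BLGGT}, it is attached to a regular algebraic cuspidal representation over some totally real extension $L'$ of $L$. After quadratic base change, the theorem above applies with $F=L'K$.

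The representation $\rho$ preserves a bilinear form up to scalars. On the summand $\Sym^{2i}\otimes\det^{-i}$ of $\mathrm{End}(\Sym^r)$, minus the adjoint for this form acts as $(-1)^{i+1}$. So, with the extended action of $G_{L'}$,
$$\ad\,\rho\simeq\bigoplus_{i=0}^r\Sym^{2i}(T_pE\otimes\QQ_p)(-i)\otimes\chi^{i+1}.$$
The last summand is $V(-1)$. Thus $H^1_f(L',V(-1))=0$, and so $H^1_f(L,V(-1))=0$.

Neither $V$ nor $V^*(1)\simeq V(-1)$ has $G_L$-invariants. Global duality \cite[II.2.2]{FP} therefore gives
$$\dim H^1_f(L,V)-\dim H^1_f(L,V(-1))=\sum_{w\mid p}\dim_{\QQ_p}D_{\mathrm{dR},w}(V)/\mathrm{Fil}^0-\sum_{w\mid\infty}\dim V^{G_{L_w}}.$$
The Hodge-Tate weights of $V$ are $1-r,\ldots,r+1$, that of $\QQ_p(1)$ being $1$, and $r+1$ of them are positive. Each complex conjugation has an $(r+1)$-dimensional fixed space on $\Sym^{2r}(T_pE\otimes\QQ_p)$, and acts trivially on $\QQ_p(1-r)\otimes\chi^{r+1}$. Hence both sums are equal to $(r+1)[L:\QQ]$.
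\end{proof}

\section{Hecke operators and residues at CM points}
Since $Y$ is affine, for $U=Y-Z$ with $Z$ finite there is an exact sequence of $G_{\QQ}$-modules
\begin{equation}\label{res}
0\rightarrow H^1(\overline Y,V)\rightarrow H^1(\overline U,V)\rightarrow\bigoplus_{z\in Z(\Qbar)}V_z(-1)\rightarrow 0.
\end{equation}
The component at $z$ of the last map, the \emph{residue}, is restriction to an inertia group $I_z\simeq\hat{\ZZ}(1)$, which acts trivially on $V$.

The curve $E_{\zeta}$ has $j$-invariant $0$, and has an endomorphism $\theta=\sqrt{-3}$ defined over $K$. Being of trace zero, $\theta$ may be viewed as an element of $\Sym^2(T_pE_\zeta\otimes\QQ_p)(-1)$. Its $r$-th power in the symmetric algebra is a non-zero $G_K$-invariant element of $V_{\zeta}(-1)$. Together with its conjugate, it gives a $G_{\QQ}$-invariant element
$$b\in V_{\zeta}(-1)\oplus V_{\zbar}(-1),$$
with both components non-zero. Choose $\tilde b\in H^1(\overline Y-\{\zeta,\zbar\},V)$ with residues $b$. This need not be invariant, but by (\ref{res}),
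\begin{equation}\label{defect}
g\tilde b-\tilde b\in H^1(\overline Y,V)\quad\text{for all }g\in G_{\QQ}.
\end{equation}

For an odd prime $q$, let $f_1:Y_q\rightarrow Y$ be the finite \'etale covering, of degree $q+1$, classifying subgroups $C\subset E_\lambda$ of order $q$. The curve $E_\lambda/C$ inherits an ordering of its points of order $2$, so has a Legendre parameter. This defines a second map $f_2:Y_q\rightarrow Y$, also finite \'etale of degree $q+1$. Locally, $E_\lambda/C$ is identified with the pullback by $f_2$ of the Legendre curve, uniquely up to sign. Since $-1$ acts trivially on $V$, the isogeny gives an isomorphism $f_2^*V\simeq f_1^*V$. We obtain the Hecke operator $T_q=f_{1*}f_2^*$. It may be applied to a class on any non-empty open subset of $\overline Y$, producing a class on another, and it commutes with $G_{\QQ}$.

Suppose that $q\equiv 2\pmod 3$, and let $Z_q=f_1(f_2^{-1}\{\zeta,\zbar\})$. This is the set of $\lambda\in Y(\Qbar)$ for which $E_\lambda$ is $q$-isogenous to a curve of $j$-invariant $0$. It is stable under $G_{\QQ}$, and has at most $2(q+1)$ elements.

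\begin{lem}\label{cm}
For odd primes $q\equiv 2\pmod 3$, the sets $Z_q$ are pairwise disjoint and contain no real numbers. The class $T_q\tilde b\in H^1(\overline Y-Z_q,V)$ has non-zero residue at every point of $Z_q$.
\end{lem}
\begin{proof}
Let $z\in Z_q$. Since $q$ is inert in $K$, the endomorphism ring of $E_z$ is the order of conductor $q$, and $E_z$ has exactly one subgroup $C$ of order $q$ such that $E_z/C$ has maximal endomorphism ring \cite[Proposition 23]{Ko}. The first fact gives disjointness. The second says that exactly one point of $f_1^{-1}(z)$ is sent by $f_2$ into $\{\zeta,\zbar\}$. We get a $G_{\QQ}$-equivariant map $Z_q\rightarrow\{\zeta,\zbar\}$, so complex conjugation has no fixed point in $Z_q$. Finally, the residue of $T_q\tilde b$ at $z$ is the sum of the residues of $f_2^*\tilde b$ at the points of $f_1^{-1}(z)$, and exactly one term is non-zero.
\end{proof}

Let $\Delta$ be the absolute Galois group of $\QQ((1/\lambda))$. It maps to $\Pi$ as a decomposition group at the cusp $\infty$.

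\begin{lem}\label{lift}
Let $U\subset Y$ be non-empty and open, and $x\in H^1(\overline U,V)^{G_{\QQ}}$. Then some non-zero integer multiple of $x$ comes from a class in $H^1(\Pi,T)$ whose restriction to $\Delta$ is zero.
\end{lem}
\begin{proof}
As $V^{\pi}=0$, restriction gives an isomorphism $H^1(\Pi,V)\simeq H^1(\overline U,V)^{G_{\QQ}}$. For both $\Pi$ and $\Delta$, the group $H^1$ with coefficients in $V$ is obtained from that with coefficients in $T$ by inverting $p$. So it is enough to show that $H^1(\Delta,V)=0$.

Let $I\subset\Delta$ be the inertia group, so $\Delta/I=G_{\QQ}$. By (\ref{tate}),
$$H^1(I,V)=V_I(-1)\simeq\QQ_p(-r)\otimes\chi^{r+1},$$
which has no $G_{\QQ}$-invariants. Hence $H^1(\Delta,V)=H^1(\QQ,\QQ_p(m)\otimes\chi^m)$, with $m=r+1\geq 2$. By the theorems of Soul\'e \cite{So} and Borel \cite{Bo}, $H^1(K,\QQ_p(m))$ has dimension $1$, while $H^1(\QQ,\QQ_p(m))$ has dimension $1$ for $m$ odd and $0$ for $m$ even. In either case $H^1(\QQ,\QQ_p(m)\otimes\chi^m)=0$.
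\end{proof}

Let $U=Y-Z$. We call $\xi_1,\ldots,\xi_k\in H^1(\Pi,T)$ an \emph{admissible system} if each $\xi_i$ restricts to zero on $\Delta$, and there are points $z_1,\ldots,z_k\in Z(\Qbar)$ such that the residue of $\xi_i$ at $z_j$ is non-zero precisely when $i=j$.

\begin{prop}\label{classes}
Let $k\geq 1$, let $\Sigma$ be a set of $2r+1+k$ odd primes congruent to $2$ modulo $3$, and let $Z=\bigcup_{q\in\Sigma}Z_q$. Then for every prime $p$ there is an admissible system $\xi_1,\ldots,\xi_k$ on $U=Y-Z$.
\end{prop}
\begin{proof}
The Euler characteristic of $\overline Y$ is $-1$, so $H^1(\overline Y,V)$ has dimension $2r+1$. It is obtained by extension of scalars from $H^1(\Gamma(2)/\{\pm1\},\Sym^{2r}\QQ^2)$, on which the $T_q$ are, up to normalisation, the usual Hecke operators. By the Eichler-Shimura isomorphism these are simultaneously diagonalisable over $\CC$, so they span a space of dimension at most $2r+1$. There are therefore $k$ independent relations
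$$\sum_{q\in\Sigma}c_{iq}T_q=0\quad\text{on }H^1(\overline Y,V),\qquad c_{iq}\in\QQ,\quad 1\leq i\leq k.$$
After row reduction, we may assume that there are $q_1,\ldots,q_k\in\Sigma$ such that $(c_{iq_j})$ is the identity matrix. Put
$$x_i=\sum_{q\in\Sigma}c_{iq}T_q\tilde b\in H^1(\overline U,V).$$
For $g\in G_{\QQ}$, we have $gx_i-x_i=\sum_q c_{iq}T_q(g\tilde b-\tilde b)=0$, by (\ref{defect}). Choose $z_j\in Z_{q_j}$. By Lemma \ref{cm}, the residue of $x_i$ at $z_j$ is non-zero precisely when $i=j$. Now apply Lemma \ref{lift}.
\end{proof}

\section{Locally trivial elements of large order}
In this section $U=Y-Z$ is any non-empty open subset of $Y$, and $h\in\QQ[X]$ is the monic separable polynomial whose roots are the points of $Z$. Let $M$ be a positive integer divisible by $p$. For $\xi\in H^1(\Pi,T)$ and $\lambda\in U(L)$, let
$$c_M(\xi,\lambda)\in H^1(L,A)$$
be the image of $M^{-1}\xi(\lambda)\in H^1(L,V)$. It is also the image of $\xi(\lambda)\bmod M$ under the map induced by $T/MT\simeq A[M]\subset A$. We shall use both descriptions.

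For a positive integer $Q$, say that $\lambda\in U(L)$ is \emph{of type $(M,Q)$} if, for finite places $w$ of $L$,
\begin{enumerate}
\item[(a)] $w(\lambda)\leq -w(Q)$ whenever $w\mid Q$;
\item[(b)] $M\mid w(h(\lambda))$ whenever $w\nmid Q$ and $w(\lambda)\geq 0$.
\end{enumerate}
If $Q\mid Q'$, then a point of type $(M,Q')$ is of type $(M,Q)$.

\begin{prop}\label{local}
Suppose that $\xi$ restricts to zero on $\Delta$. Given $M$, there is a $Q$, divisible by $6$, such that $c_M(\xi,\lambda)$ is locally trivial for every number field $L$ and every $\lambda\in U(L)$ of type $(M,Q)$.
\end{prop}
\begin{proof}
The class $\xi\bmod M$ corresponds to a finite \'etale torsor $P\rightarrow U$ under $T/MT$. Let $C\rightarrow Y$ be the smooth curve $y^M=h(\lambda)$, which has ramification index $M$ above each $z\in Z$. The restriction of $\xi$ to $I_z$ is a homomorphism, so modulo $M$ it vanishes on $M$-th powers. Hence the pullback of $P$ extends to a finite \'etale torsor over the whole of $C$. Choose a finite set of primes $S$, containing those that divide $6M$, such that $h\in\ZZ[1/S][X]$ and this torsor extends to a finite \'etale torsor over
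$$\mathcal C=\Spec\ \ZZ[1/S]\Bigl[\lambda,\frac1{\lambda(\lambda-1)},y\Bigr]\Big/\bigl(y^M-h(\lambda)\bigr).$$

Since $\xi$ vanishes on $\Delta$, the torsor $P$ has a section over $\QQ((1/\lambda))$. In other words, the smooth compactification of $P$ has a rational point above $\infty$ at which the map to $\PP^1$ is unramified. For any prime $\ell$, the inverse function theorem gives a local section at this point, defined by power series over $\QQ_{\ell}$ with positive radius of convergence. So for all $\lambda\in\overline{\QQ}_\ell$ of sufficiently large absolute value, the fibre $P_\lambda$ has a point over $\QQ_\ell(\lambda)$. Let $Q$ be a product of positive powers of the primes in $S$, so large that for $\ell\in S$ this holds whenever $|\lambda|_\ell\geq|Q|_\ell^{-1}$.

Now let $\lambda$ be of type $(M,Q)$, and let $w$ be a place of $L$.
\begin{enumerate}
\item If $w$ is infinite then $H^1(L_w,V)=0$, so $c_M(\xi,\lambda)$ vanishes at $w$.
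\item If $w\mid Q$ then, by (a), $P_\lambda$ has a point over $L_w$. So already $\xi(\lambda)\bmod M$ vanishes at $w$.
\item Suppose that $w\nmid Q$, and that $\lambda$ or $\lambda-1$ is not a unit at $w$. Then $w(j(E_\lambda))<0$, so $E_\lambda$ is a quadratic twist of a Tate curve over $L_w$. By (\ref{tate}), neither $V$ nor $V^*(1)\simeq V(-1)$ has $G_{L_w}$-invariants. As $w\nmid p$, local duality and the local Euler characteristic formula give $H^1(L_w,V)=0$. We conclude as in (1).
\item Suppose that $w\nmid Q$, and that $\lambda$ and $\lambda-1$ are units at $w$. By (b), and because $w\nmid M$, the element $h(\lambda)$ is an $M$-th power in the ring of integers of the maximal unramified extension of $L_w$. So $\lambda$ lifts to a point of $\mathcal C$ with values in this strictly henselian ring, over which every finite \'etale torsor is trivial. Thus $\xi(\lambda)\bmod M$ is unramified at $w$, and so is $c_M(\xi,\lambda)$. The curve $E_\lambda$ has good reduction at $w$, and the unramified subgroup of $H^1(L_w,A)$ is $A/(\Frob_w-1)A$. This is zero, because $V$ is pure of weight $-2$, so that $\Frob_w-1$ is invertible on $V$.\qedhere
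\end{enumerate}
\end{proof}

Next we bound the orders of these elements from below. Let $\xi_1,\ldots,\xi_k$ be an admissible system, and fix cocycles representing the $\xi_i$. Together with the action on $T$, they define a homomorphism to a finite group,
$$\psi_{M,p}:\Pi\rightarrow (T/MT)^k\rtimes\Aut(T/MT).$$

\begin{prop}\label{order}
There is an integer $e\geq 0$, depending on the admissible system but not on $M$, $L$ or $\lambda$, with the following property. Suppose that $m:=\ord_p(M)>2e$, and that $\lambda\in U(L)$ is such that the image of $G_L$ under $\psi_{M,p}$ contains $\psi_{M,p}(D)$. Then the group generated by the $c_M(\xi_i,\lambda)$ contains a subgroup isomorphic to $(\ZZ/p^{m-2e}\ZZ)^k$.
\end{prop}
\begin{proof}
Let $\tau_j$ be a topological generator of $I_{z_j}$. It acts trivially on $T$, and $\xi_i(\tau_j)\neq 0$ precisely when $i=j$. As $V^\pi=0$, there is a $\gamma_j\in\pi$ that does not fix $\xi_j(\tau_j)$. The commutator $\delta_j=\gamma_j\tau_j\gamma_j^{-1}\tau_j^{-1}\in D$ acts trivially on $T$, and
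$$\xi_i(\delta_j)=(\gamma_j-1)\xi_i(\tau_j),$$
which again is non-zero precisely when $i=j$. Choose $e$ such that $p^eA^D=0$, and $\xi_j(\delta_j)\notin p^{e+1}T$ for all $j$.

The hypothesis on $\lambda$ implies that $A[M]^{G_L}\subset A^D$. Since $m>e$, it follows that $A^{G_L}$ has no element of order $p^{e+1}$, so is killed by $p^e$. The kernel of $H^1(L,T/MT)\rightarrow H^1(L,A)$ is a quotient of $A^{G_L}$, so is also killed by $p^e$.

Suppose that $\sum_i a_ic_M(\xi_i,\lambda)=0$, with $a_i\in\ZZ$. Then $p^e\sum_i a_i\xi_i\bmod M$ is a coboundary on $G_L$. Evaluate it at an element of $G_L$ having the same image as $\delta_j$ under $\psi_{M,p}$. This element acts trivially on $T/MT$, so we get $p^ea_j\xi_j(\delta_j)\in p^mT$, whence $p^{m-2e}\mid a_j$. The finite abelian group generated by the $c_M(\xi_i,\lambda)$ therefore has $(\ZZ/p^{m-2e}\ZZ)^k$ as a quotient, hence also as a subgroup.
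\end{proof}

\section{A family of totally real fields}
We now need totally real points of type $(M,Q)$, of degree independent of $M$ and $Q$. They will be roots of polynomials that are congruent to an $M$-th power modulo a given polynomial.

\begin{lem}\label{fields}
Let $H\in\ZZ[X]$ be monic and separable, of degree $s>0$, with no real roots. Let $d>s$ and $M>s$. Let $Q$ be a positive integer divisible by $s!$ and by the discriminant of $H$. Let $\ell_1,\ldots,\ell_t$ be distinct primes not dividing $Q$, and let $a_j\in\FF_{\ell_j}$ satisfy $H(a_j)\neq 0$. Then there are infinitely many totally real fields $L=\QQ(\alpha)$, of degree $d$, such that
\begin{enumerate}
\item $w(\alpha)\leq -w(Q)$ whenever $w\mid Q$;
\item $M\mid w(H(\alpha))$ whenever $w(\alpha)\geq 0$;
\item for each $j$, some embedding $L\rightarrow\QQ_{\ell_j}$ sends $\alpha$ to an element of $\ZZ_{\ell_j}$ reducing to $a_j$.
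\end{enumerate}
\end{lem}
\begin{proof}
For a polynomial $u$ of degree less than $s$, let $R(u)$ be the remainder of $u^M$ on division by $H$. Its coefficients are homogeneous polynomials of degree $M$, over $\ZZ$, in those of $u$. Choose $\Phi_0\in\RR[X]$ of degree $d$, with $d$ distinct real roots. It is a unit in $\RR[X]/(H)\simeq\CC^{s/2}$, hence an $M$-th power there. So
$$\Phi_0=R(u_0)+Hg_0,$$
with $u_0,g_0\in\RR[X]$, $\deg u_0<s$ and $\deg g_0=d-s$.

Choose a prime $\ell_0\nmid Q\ell_1\cdots\ell_t$, and put $Q_1=Q^d\ell_0^2\ell_1\cdots\ell_t$. Let $B$ be a large real number. (Implied constants will be independent of $B$, and estimates for polynomials refer to their coefficients.) Choose $u\in\ZZ[X]$, of degree less than $s$, with
$$u\equiv 1\pmod{Q_1},\qquad u=Bu_0+O(1).$$
Then $R(u)\equiv 1\pmod{Q_1}$. The integer $N=\prod_{H(z)=0}u(z)$ is congruent to $1$ modulo $Q_1$, and $N=O(B^s)$. We shall take
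$$\Phi=R(u)+Hg,$$
where $g\in\ZZ[X]$ has degree at most $d-s$, and satisfies the following congruences.
\begin{enumerate}
\item[(i)] $g\equiv 0\pmod{Q^d}$.
\item[(ii)] $g\equiv\ell_0X^{d-s}\pmod{\ell_0^2}$.
\item[(iii)] For $1\leq j\leq t$, the reduction of $g$ modulo $\ell_j$ is chosen so that $a_j$ is a simple root of $1+Hg$. This is possible because $H(a_j)\neq 0$, and $d-s\geq 1$ allows us to prescribe $g(a_j)$ and $g'(a_j)$.
\item[(iv)] For each prime $\ell\mid N$, the reduction of $g$ modulo $\ell$ is a constant $c$, chosen so that $\Phi'(z)=R(u)'(z)+cH'(z)$ is non-zero at every root $z\in\overline{\FF}_\ell$ of $H$. This is possible because $\ell\nmid Q$, so that $H'(z)\neq 0$, and at most $s<\ell$ values of $c$ are excluded.
\end{enumerate}
The moduli are pairwise coprime, and their product is $O(B^s)$. So we may also arrange that $g=B^Mg_0+O(B^s)$. Since $M>s$, we have $B^{-M}\Phi\rightarrow\Phi_0$ as $B\rightarrow\infty$. Fix $B$ so large that $\Phi$ has degree $d$, and $d$ distinct real roots.

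By (ii), $X^d\Phi(1/X)$ is an Eisenstein polynomial at $\ell_0$. Hence a root $\alpha$ of $\Phi$ generates a totally real field $L$ of degree $d$, in which $\ell_0$ is totally ramified. Varying $\ell_0$, we get infinitely many fields. It remains to check the three properties.
\begin{enumerate}
\item By (i), $\Phi=1+Q^d\Psi$, with $\Psi\in\ZZ[X]$ of degree $d$. If $w\mid Q$ then
$$-d\,w(Q)=w(\Psi(\alpha))\geq\min\{0,d\,w(\alpha)\},$$
so $w(\alpha)\leq -w(Q)$.
\item We may suppose that $w(H(\alpha))>0$. Let $w\mid\ell$, embed $L_w$ in $\overline{\QQ}_\ell$, and normalise the valuation $\ord_\ell$ by $\ord_\ell(\ell)=1$. Since $\Phi\equiv u^M\pmod H$, the reduction of $\alpha$ is a common root of $H$ and $u$, so $\ell\mid N$. In particular $H$ is separable modulo $\ell$. It has a unique root $z$ with the same reduction as $\alpha$, and $\QQ_\ell(z)$ is unramified over $\QQ_\ell$. By (iv), $\Phi'(z)$ is a unit. Hence
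$$\ord_\ell H(\alpha)=\ord_\ell(z-\alpha)=\ord_\ell(\Phi(z)-\Phi(\alpha))=M\,\ord_\ell u(z)\in M\ZZ.$$
As $w$ is an integer multiple of $\ord_\ell$, we have $M\mid w(H(\alpha))$.
\item This follows from (iii) and Hensel's lemma.\qedhere
\end{enumerate}
\end{proof}

\section{Subgroups of Shafarevich-Tate groups}
\begin{prop}\label{main}
Let $r,k\geq 1$. Let $\Sigma$ consist of the first $2r+1+k$ odd primes congruent to $2$ modulo $3$, and put
$$d_0=1+2\sum_{q\in\Sigma}(q+1)=O\bigl((r+k)^2\log(r+k)\bigr).$$
Then for every $d\geq d_0$ and every $n\geq 2$, there are infinitely many totally real fields $L$ of degree $d$, each with an elliptic curve $E/L$ without complex multiplication, such that $\Sha_r(E/L)$ contains a subgroup isomorphic to $(\ZZ/n\ZZ)^k$.
\end{prop}
\begin{proof}
The estimate for $d_0$ follows from the prime number theorem for arithmetic progressions. Let $Z$ and $U$ be as in Proposition \ref{classes}, let $h$ be as in Section 4, and let $s=\deg h<d_0$. For $z\in Z$, the number $j(E_z)$ is an algebraic integer, so the formula for $j$ shows that $2^8z$ is too. Hence $H(X)=2^{8s}h(X/2^8)$ is a monic, separable polynomial over $\ZZ$. By Lemma \ref{cm}, it has no real roots.

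For each prime $p\mid n$, choose an admissible system $\xi_{1,p},\ldots,\xi_{k,p}$ on $U$, and let $e_p$ be the integer provided by Proposition \ref{order}. Choose $M>s$ such that
$$\ord_p(M)\geq\ord_p(n)+2e_p\quad\text{for all }p\mid n.$$
Let $G$ be the image of $\Pi$ under $\prod_{p\mid n}\psi_{M,p}$. Choose $Q$ so divisible that Proposition \ref{local} applies to all the $\xi_{i,p}$, that $Q$ is as required in Lemma \ref{fields}, and that the covering of $U$ with group $G$ extends to a finite \'etale Galois covering of
$$\mathcal U=\Spec\ \ZZ[1/Q]\Bigl[\lambda,\frac{1}{\lambda(\lambda-1)h(\lambda)}\Bigr].$$

By Hilbert's irreducibility theorem, there is a $\lambda_0\in U(\QQ)$ for which $G_{\QQ}\rightarrow G$ is surjective. By the Chebotarev density theorem, there are distinct primes $\ell_1,\ldots,\ell_t$, not dividing $Q$, such that $\lambda_0\in\mathcal U(\ZZ_{\ell_j})$, and the Frobenius elements at the $\ell_j$ represent all the conjugacy classes of $G$. Apply Lemma \ref{fields} with $a_j=2^8\lambda_0\bmod\ell_j$. For any of the resulting fields $L=\QQ(\alpha)$, put $\lambda=\alpha/2^8$ and $E=E_\lambda$. As $\lambda$ is real and irrational, it lies in $U(L)$.

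By (1) and (2) of the lemma, and since $Q$ is even, $\lambda$ is of type $(M,Q)$. So the classes $c_M(\xi_{i,p},\lambda)$ are locally trivial. At a place $w\mid 3$ we have $w(\lambda)<0$, so $j(E)$ is not integral, and $E$ does not have complex multiplication. By Lemma \ref{finite}, these classes generate a subgroup of $\Sha_r(E/L)$.

The Frobenius class in $G$ attached to a point of $\mathcal U(\ZZ_{\ell_j})$ depends only on its reduction. So, by (3) of Lemma \ref{fields}, the image of $G_L$ in $G$ meets every conjugacy class. No proper subgroup of a finite group does this, so $G_L\rightarrow G$ is surjective. Proposition \ref{order} now shows that $\Sha_r(E/L)$ contains $(\ZZ/p^{\ord_p(n)}\ZZ)^k$, for each $p\mid n$.
\end{proof}

\begin{remar}
Equivalently, any finite abelian group with at most $k$ generators embeds in $\Sha_r(E/L)$, for suitable $E$ and $L$ with $[L:\QQ]=d$. Since $d$ is chosen before $n$, it may be prime to $n$. The field $L$ and the curve $E$ do depend on $n$.
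\end{remar}

\section{The symmetric sixth power over $\QQ$}
In this section $r=3$, so that $T=(\Sym^6T_pE)(-2)$, and the $L$-value in question is $L(\Sym^6E,4)$. We take
$$Z=\{\zeta,\zbar\},\qquad U=Y-Z,\qquad h=X^2-X+1.$$
A symmetry of order $3$ will take the place of the Hecke operators.

\begin{lem}\label{three}
For every prime $p$, there is an admissible system on $U$ consisting of one class $\xi_p$.
\end{lem}
\begin{proof}
The automorphism $\sigma(\lambda)=1/(1-\lambda)$ of $\PP^1_{\QQ}$ has order $3$. It permutes $0,1,\infty$ cyclically, and its fixed points are $\zeta$ and $\zbar$. The map
$$(x,y)\mapsto\left(\frac{x-1}{\lambda-1},\ \frac{y}{(\lambda-1)^{3/2}}\right)$$
is an isomorphism $E_\lambda\simeq E_{\sigma(\lambda)}$, well-defined up to sign. So it lifts $\sigma$ to an automorphism of $V$, defined over $\QQ$. This has order $3$, because the generic fibre of the Legendre curve has only the automorphisms $\pm1$.

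Consider restriction to the inertia groups at the five missing points,
\begin{equation}\label{five}
H^1(\overline U,V)\rightarrow\bigoplus_{z\in\{0,1,\infty,\zeta,\zbar\}}H^1(I_z,V).
\end{equation}
It commutes with $\sigma$ and with $G_{\QQ}$. Its cokernel injects into $H^2_c(\overline U,V)=V_\pi(-1)=0$, so it is surjective, and remains so on $\sigma$-invariants. We count these on each side.

Since $\sigma$ acts freely on $U$, the invariants on the left are the first cohomology of a local system of rank $7$ on $\overline U/\langle\sigma\rangle$, which is a projective line minus three points. There is no cohomology in degrees $0$ and $2$, so the dimension is $7$.

On the right, each cusp contributes a line, by (\ref{tate}). The three lines are permuted, giving one invariant. At $z=\zeta$ or $\zbar$, the number $z-1$ is a primitive cube root of unity. So $\sigma$ acts on $H^1(I_z,V)=V_z(-1)$ through an automorphism of $E_z$ which, up to sign, has order $3$. Its eigenvalues on $V_z(-1)$ are $\omega^{2i}$ for $-3\leq i\leq 3$, where $\omega$ is a primitive cube root of unity, and three of these are equal to $1$. The total is $1+3+3=7$.

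Hence (\ref{five}) is an isomorphism on $\sigma$-invariants. The element $b$ of Section 3, extended by zero at the cusps, is fixed by $G_{\QQ}$. It is also fixed by $\sigma$, since automorphisms of $E_\zeta$ commute with $\theta$. Its unique $\sigma$-invariant preimage is then fixed by $G_{\QQ}$, and has non-zero residue at $\zeta$. Apply Lemma \ref{lift}.
\end{proof}

\begin{prop}\label{sixth}
For every $n\geq 2$, there are infinitely many elliptic curves $E/\QQ$, with distinct $j$-invariants, such that the Shafarevich-Tate group $\Sha_3(E/\QQ)$ of the symmetric sixth power has an element of order $n$.
\end{prop}
\begin{proof}
For each $p\mid n$, let $\xi_p$ be as in Lemma \ref{three}, and $e_p$ as in Proposition \ref{order}. Choose $M$ with $\ord_p(M)\geq\ord_p(n)+2e_p$ for all $p\mid n$. Choose $Q$ such that Proposition \ref{local} applies to all the $\xi_p$. Define $\phi:\PP^1\rightarrow\PP^1$ by
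$$\frac{\phi(x)-\zeta}{\phi(x)-\zbar}=\left(\frac{x-\zeta}{x-\zbar}\right)^M.$$
The condition is unchanged when $\zeta$ and $\zbar$ are swapped, so $\phi$ is defined over $\QQ$.

Let $x=u/Q$, where $u\in\ZZ$ and $u\equiv 1\pmod Q$. Write
$$(u-\zeta Q)^M=a-\zeta c,\qquad a,c\in\ZZ,$$
so that $\lambda:=\phi(x)=a/c$. We discard the finitely many $u$ for which $\lambda\in\{0,1,\infty\}$. Since $3\mid Q$, the element $u-\zeta Q$ is prime to $3$. It is divisible by no rational prime, so is coprime to its conjugate. The same is then true of its $M$-th power, so $\gcd(a,c)=1$. We have $Q\mid c$, and
$$h(\lambda)=\frac{a^2-ac+c^2}{c^2}=\frac{(u^2-uQ+Q^2)^M}{c^2}.$$
Thus $\lambda$ is of type $(M,Q)$, and the $c_M(\xi_p,\lambda)$ are locally trivial. As $j(E_\lambda)$ is not integral at $3$, Lemma \ref{finite} allows us to view them in $\Sha_3(E_\lambda/\QQ)$.

The covering $\phi^{-1}(U)\rightarrow U$ is finite \'etale, and is cyclic over $\Qbar$. So the corresponding open subgroup $\Pi'\subset\Pi$ contains $D$. Apply Hilbert's irreducibility theorem in the variable $t$, where $u=1+Qt$. For infinitely many $t\in\ZZ$, the image of $G_{\QQ}$ under $\prod_{p\mid n}\psi_{M,p}$ is the whole image of $\Pi'$. For these $t$, Proposition \ref{order} shows that the order of $c_M(\xi_p,\lambda)$ is at least $p^{\ord_p(n)}$, for each $p\mid n$. So $\Sha_3(E_\lambda/\QQ)$ has an element of order $n$. Finally, $j(E_{\phi(x)})$ is a non-constant rational function of $x$, so infinitely many $j$-invariants occur.
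\end{proof}

\begin{remar}
For general $r$, the two dimensions in the proof of Lemma \ref{three} are $2r+1$ and $3+4\lfloor r/3\rfloor$, and the first is the larger as soon as $r>3$. The Hecke operators of Section 3 remove the resulting obstruction, but they increase the number of points in $Z$. For large $M$, no map $\PP^1\rightarrow\PP^1$ has all its ramification indices divisible by $M$ above three or more points. This is why the map $\phi$ has to be replaced by the fields of Section 5.
\end{remar}

\end{document}
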